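\documentclass[11pt, letterpaper, oneside,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1:} #2\par\smallskip}

\begin{document}

\title{Holonomy kernels and rigidity of Lie affine foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Geudens}, Geudens proved that Lie affine foliations on closed, connected, orientable $3$- and $4$-manifolds are rigid as Lie foliations. His proof uses the classification of these foliations, a general rigidity theorem and computations in Morse-Novikov cohomology. We give a short proof that needs none of the three. In these dimensions the kernel of the holonomy representation is cyclic, so it cannot change along a deformation. The intermediate value theorem then shows that the representation itself is constant up to conjugation. The argument also covers non-orientable manifolds.
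\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{Lie affine foliation} $(\mathcal{F},\omega)$ on a manifold $M$ consists of a pair $\omega=(\omega_1,\omega_2)$ of pointwise independent one-forms such that
\begin{equation}\label{eq:MC}
d\omega_1=\omega_2\wedge\omega_1,\qquad d\omega_2=0,
\end{equation}
together with the foliation $\mathcal{F}$ tangent to $\ker\omega_1\cap\ker\omega_2$. Thus $\omega$ is a non-singular Maurer-Cartan form with values in $\mathfrak{aff}(1)$. It is called \emph{rigid} if its small deformations all come from isotopies of $M$ and isomorphisms of Lie algebras, see Def.~\ref{def:rigid}. Geudens \cite[Cor.~D]{Geudens} showed that this is always the case when $M$ is closed, connected, orientable and of dimension $3$ or $4$.

His proof, the only one we know of, starts from the theorem of El Kacimi-Guasp-Nicolau \cite{EGN} that a Lie foliation on a closed manifold is rigid if its first deformation cohomology vanishes. He expresses this group through Morse-Novikov cohomology and computes the latter for mapping tori. The classification theorems of Caron \cite{Caron} and Matsumoto-Tsuchiya \cite{MT} then reduce the problem to a list of models. Since they describe $\mathcal{F}$ rather than $\omega$, he also determines all Maurer-Cartan forms that define a given model.

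We work instead with the holonomy representation $\rho$ of $\pi_1(M)$ in the affine group of the line, and we only need to know its kernel. Apart from basic differential geometry, the one result that we quote in the proof is the uniformization theorem for Riemann surfaces.

\bigskip

Section~\ref{sec:holonomy} concerns a single Lie affine foliation. The kernel of $\rho$ is the fundamental group of the leaves, and the leaves are never compact. So in dimension $3$ they are lines. In dimension $4$ their average curvature is zero, because the transverse area form $\omega_2\wedge\omega_1$ is exact. Hence they cannot all be hyperbolic, which gives the following (see Prop.~\ref{prop:cyclic}).

\medskip
\noindent\textbf{Proposition A.}
\emph{For a Lie affine foliation on a closed, connected, orientable manifold of dimension $3$ or $4$, the group $\ker\rho$ is trivial or infinite cyclic.}

\medskip
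\noindent
This fact can also be read off from \cite{Caron}, \cite{MT}. We prove it directly, using ideas of Ahlfors \cite{Ahlfors} and Candel \cite{Candel}.

\bigskip

Section~\ref{sec:rigidity} concerns deformations. Our main observation is that the ratio of two translations in the holonomy group cannot move without crossing a rational number, at which moment a relation appears. This gives a criterion valid in every dimension (see Prop.~\ref{prop:criterion}).

\medskip
\noindent\textbf{Proposition B.}
\emph{A smooth path of Lie affine foliations on a closed, connected manifold is induced by an isotopy if and only if the kernel of the holonomy representation is constant along it.}

\medskip
\noindent
Every holonomy representation kills every cyclic normal subgroup of $\pi_1(M)$. So the two propositions imply the rigidity theorem, in a slightly stronger form (see Cor.~\ref{cor:main}).

\medskip
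\noindent\textbf{Corollary C.}
\emph{On a closed, connected manifold of dimension $3$ or $4$, orientable or not, all Lie affine foliations are rigid as Lie foliations.}

\medskip
\noindent
The final subsection \S\ref{subsec:higher} is not needed for Corollary~C. It gives short proofs of the other results announced in the introduction of \cite{Geudens}, again without using \cite{EGN}.

\section{Results on the holonomy representation}\label{sec:holonomy}

In this section we recall the developing map of a Lie affine foliation and prove Proposition~A.

\medskip
\noindent\fbox{\parbox{0.98\textwidth}{Throughout, $M$ is a closed, connected manifold with a Lie affine foliation $(\mathcal{F},\omega)$. The group $\pi=\pi_1(M)$ acts on the universal cover $\widetilde{M}$ by deck transformations. Objects on $M$ and their lifts to $\widetilde{M}$ have the same name.}}

\subsection{Preliminaries}
Let $G$ be the group of affine maps $z\mapsto az+b$ of $\mathbb{R}$ with slope $a>0$. We write its elements as pairs $(a,b)$. It is torsion-free, and its commutators are translations.

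On $\widetilde{M}$ we have $\omega_2=-d\log a$ for a positive function $a$. By \eqref{eq:MC} the form $a\omega_1$ is closed, so it has a primitive $b$. This gives a submersion $D=(a,b):\widetilde{M}\rightarrow G$, the \emph{developing map}, with
\begin{equation}\label{eq:dev}
\omega_1=\frac{db}{a},\qquad \omega_2=-\frac{da}{a}.
\end{equation}
These equations determine $D$ up to left multiplication by an element of $G$. Hence
\[
D(\gamma x)=\rho(\gamma)D(x)\qquad\text{for } \gamma\in\pi,\ x\in\widetilde{M},
\]
where $\rho=(\lambda,\tau):\pi\rightarrow G$ is a homomorphism, the \emph{holonomy representation}. Another choice of $D$ conjugates $\rho$. The next lemma is a special case of Fedida's theorem \cite{Fedida}.

\begin{lemma}\label{lem:product}
There is a diffeomorphism $\widetilde{M}\cong F\times G$ under which $D$ is the second projection. Every leaf of $\mathcal{F}$ has universal cover $F$ and fundamental group $\ker\rho$.
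\end{lemma}
\begin{proof}
Choose vector fields $X,Y$ on $M$ with $\omega(X)=(1,0)$ and $\omega(Y)=(0,-1)$. Their lifts are complete and satisfy $Xa=Yb=0$ and $Xb=Ya=a$. Put $F:=D^{-1}(1,0)$. Flowing along $X$ for time $b_0$ and then along $Y$ for time $\log a_0$ takes $F$ diffeomorphically onto $D^{-1}(a_0,b_0)$. This gives the product decomposition. In particular, the fibers of $D$ are connected and simply connected. They are the leaves of the lifted foliation, and the stabilizer in $\pi$ of each of them is $\ker\rho$.
\end{proof}

\begin{lemma}\label{lem:group}
Let $\Gamma:=\rho(\pi)$.
\begin{enumerate}[i)]
\item The group $\Gamma$ is not abelian.
\item Every cyclic normal subgroup of $\Gamma$ is trivial.
\item No leaf of $\mathcal{F}$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Gamma$ is abelian, then it either consists of translations or fixes a point $z_0\in\mathbb{R}$. Accordingly, either $a$ or $(z_0-b)/a$ is $\pi$-invariant. We get a function without critical points on the closed manifold $M$, which is absurd. This proves $i)$.

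Hence $\Gamma$ contains a translation $t\neq 1$ and an element $f$ of slope less than $1$. Let $N\neq 1$ be a normal subgroup of $\Gamma$. It contains a translation $t'\neq 1$, because the commutator of $t$ with a non-translation is one. It then contains the arbitrarily short translations $f^{n}t'f^{-n}$. So the translations in $N$ form a dense subgroup of $\mathbb{R}$, which proves $ii)$.

Taking $N=\Gamma$, we see that the countable group $\Gamma$ is not closed in $G$. The preimage of a leaf in $\widetilde{M}$ is $F\times\Gamma y$ for some $y\in G$, so it is not closed either. This proves $iii)$.
\end{proof}

\subsection{The kernel in low dimension}
An oriented Riemannian surface is a Riemann surface. We use the uniformization theorem in the following form: a connected, non-compact Riemann surface is isomorphic to $\mathbb{C}$ or $\mathbb{C}\setminus\{0\}$, or else its universal cover is the unit disc $\mathbb{D}$. In the last case it inherits the Poincar\'e metric $4|dz|^2/(1-|z|^2)^2$, of curvature $-1$.

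\begin{prop}\label{prop:cyclic}
If $M$ is orientable and of dimension $3$ or $4$, then $\ker\rho$ is trivial or infinite cyclic.
\end{prop}
\begin{proof}
The leaves are non-compact and have fundamental group $\ker\rho$. This settles dimension $3$, so let $\dim M=4$. Orient $T\mathcal{F}$ and fix a Riemannian metric on $M$. Denote by $g,\sigma,\kappa$ and $\Delta=\operatorname{div}\operatorname{grad}$ the induced metric, area form, Gauss curvature and Laplacian of the leaves. We orient $M$ by the volume form $\mu:=\sigma\wedge\omega_2\wedge\omega_1$.

Suppose that the statement fails. Then every leaf is covered by $\mathbb{D}$. Write the Poincar\'e metrics of the leaves as $e^{2u}g$. The function $u:M\rightarrow\mathbb{R}$ is smooth along each leaf, and the formula for curvature under a conformal change gives
\begin{equation}\label{eq:liouville}
\Delta u=\kappa+e^{2u}.
\end{equation}
We will reach a contradiction by integrating this equation over $M$.

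\step{1}{We have $\int_M\kappa\,\mu=0$.}

Project the Levi-Civita connection of $M$ orthogonally to $T\mathcal{F}$. This is a metric connection on an oriented plane bundle, so its curvature is a closed two-form $R$ on $M$. It restricts to $\kappa\sigma$ on the leaves. Therefore $\kappa\mu=R\wedge\omega_2\wedge\omega_1=d(R\wedge\omega_1)$.

\step{2}{The function $u$ is upper semicontinuous, hence measurable and bounded above.}

Let $x\in\widetilde{M}$. By Lemma~\ref{lem:product} we can identify $\widetilde{M}$ with $\mathbb{D}\times G$, so that $g$ becomes a smooth family of metrics $(g_y)_{y\in G}$ on $\mathbb{D}$. We can arrange that $x=(0,y_0)$ and $g_{y_0}=h^2|dz|^2$ with $h>0$. Then $e^{u(x)}=2/h(0)$. Fix $r\in(0,1)$ and put $q(z):=\frac12(r^2-|z|^2)h(z)$. On the disc $|z|<r$, the metric $q^{-2}g_y$ has curvature
\[
k_y=q^2(\kappa+\Delta\log q)=q^2\kappa+q\Delta q-|dq|^2,
\]
where $\kappa$, $\Delta$ and the norm refer to $g_y$. The last expression is jointly continuous in $z$ and $y$ for $|z|\leq r$. Since $q^{-2}g_{y_0}=4|dz|^2/(r^2-|z|^2)^2$, we have $k_{y_0}=-r^2$. So $k_y>-1$ for all $y$ near $y_0$.

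For such $y$, the function $w:=u(\cdot,y)+\log q$ tends to $-\infty$ as $|z|\to r$, so it has a maximum on $|z|<r$. By \eqref{eq:liouville}, at this maximum
\[
0\geq q^2\Delta w=k_y+e^{2w}>-1+e^{2w}.
\]
Hence $w<0$ on the whole disc $|z|<r$. This shows that the upper limit of $u$ at $x$ is at most $-\log q(0)=u(x)-2\log r$. Now let $r\to1$.

\step{3}{We have $\int_M(\kappa+e^{2u})\,\mu\leq0$.}

For $\varepsilon>0$, the function $v:=e^{\varepsilon u}$ is bounded and measurable by Step 2, and $\Delta v\geq\varepsilon v(\kappa+e^{2u})$ by \eqref{eq:liouville}. Take a finite partition of unity $(\chi_i)$ subordinate to foliated charts. On each plaque $P$ of the $i$-th chart, Green's formula gives
\[
\varepsilon\int_P\chi_i\,v(\kappa+e^{2u})\,\sigma\leq\int_P\chi_i\,\Delta v\,\sigma=\int_P v\,\Delta\chi_i\,\sigma.
\]
By \eqref{eq:dev}, the form $\omega_2\wedge\omega_1$ descends to the space of plaques. Integrating against it and summing over $i$, we obtain
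\[
\varepsilon\int_M v(\kappa+e^{2u})\,\mu\leq\int_M v\,\Delta\Big(\sum_i\chi_i\Big)\mu=0.
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$. The claim follows by dominated convergence.

\medskip
Steps 1 and 3 give $\int_Me^{2u}\mu\leq0$, a contradiction.
\end{proof}

\begin{remark}
Steps 2 and 3 are included to keep the proof self-contained. They reprove a special case of a theorem of Candel \cite{Candel}: if all leaves of a compact oriented surface lamination are hyperbolic, then every non-zero invariant transverse measure has negative Euler characteristic. The study of the transverse regularity of the Poincar\'e metric goes back to \cite{Verjovsky} and \cite{Candel}, and the maximum principle in Step 2 is that of Ahlfors \cite{Ahlfors}. A related link between negatively curved leaves and unimodularity of the transverse group, for locally symmetric leaves of dimension at least $3$, appears in the work of Meigniez-Nozawa \cite{MN}.
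\end{remark}

\section{Rigidity of Lie affine foliations}\label{sec:rigidity}

In this section we prove Proposition~B and deduce Corollary~C.

\subsection{Deformations of Lie foliations}\label{subsec:def}
We use the notion of rigidity from \cite{EGN}, \cite{Geudens}. Let $e_1,e_2$ be a basis of $\mathfrak{g}=\mathfrak{aff}(1)$ with $[e_1,e_2]=e_1$, and view $\omega$ as the $\mathfrak{g}$-valued form $\omega_1e_1+\omega_2e_2$.

\begin{defi}\label{def:rigid}
Let $s$ range over an interval $I$ around $0$.
\begin{enumerate}[i)]
\item A \emph{deformation} of $(\mathcal{F},\omega)$ consists of a smooth family of Lie algebras $\mathfrak{g}_s=(\mathfrak{g},[\cdot,\cdot]_s)$ and a smooth family of pointwise surjective forms $\omega_s\in\Omega^1(M,\mathfrak{g}_s)$, such that $d\omega_s+\frac12[\omega_s,\omega_s]_s=0$ and $(\mathfrak{g}_0,\omega_0)=(\mathfrak{g},\omega)$. If the bracket does not depend on $s$, we speak of a \emph{path of Lie affine foliations}.
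\item We call $(\mathcal{F},\omega)$ \emph{rigid} if for every deformation there are, after shrinking $I$, an isotopy $\phi_s$ of $M$ and Lie algebra isomorphisms $\nu_s:\mathfrak{g}\rightarrow\mathfrak{g}_s$ with $\nu_0=\mathrm{Id}$ and $\phi_s^*\omega_s=\nu_s\circ\omega$. Isotopies are smooth and start at $\phi_0=\mathrm{Id}$.
\end{enumerate}
\end{defi}

To prove rigidity it is enough to consider paths of Lie affine foliations. Indeed, the $e_1$-component $p(s)$ of $[e_1,e_2]_s$ is non-zero for small $s$. Setting $\nu_se_1:=[e_1,e_2]_s$ and $\nu_se_2:=e_2/p(s)$ defines isomorphisms $\mathfrak{g}\rightarrow\mathfrak{g}_s$ with $\nu_0=\mathrm{Id}$, and we can replace $\omega_s$ by $\nu_s^{-1}\circ\omega_s$.

\subsection{Paths of Lie affine foliations}
From now on, $(\omega_s)_{s\in I}$ is a path of Lie affine foliations. Taking primitives from a fixed base point, we get developing maps $D_s=(a_s,b_s)$ and holonomy representations $\rho_s=(\lambda_s,\tau_s)$ that are smooth in $s$. The following instance of the Ehresmann-Thurston principle is proved by Moser's method \cite{Moser}.

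\begin{lemma}\label{lem:moser}
If $\rho_s$ is independent of $s$, then there is an isotopy $(\phi_s)_{s\in I}$ with $\phi_s^*\omega_s=\omega$.
\end{lemma}
\begin{proof}
Differentiating $D_s(\gamma x)=\rho_0(\gamma)D_s(x)$ in $s$ shows that $\dot a_s/a_s$ and $\dot b_s/a_s$ descend to $M$. Let $X_s$ be the vector field on $M$, orthogonal to $\ker\omega_s$ for a fixed metric, such that $\omega_s(X_s)=(-\dot b_s/a_s,\ \dot a_s/a_s)$. By \eqref{eq:dev}, its lift satisfies $\dot a_s+X_sa_s=\dot b_s+X_sb_s=0$. So the flow $\phi_s$ of $X_s$, which exists on all of $I$ by compactness, satisfies $D_s\circ\phi_s=D_0$ on $\widetilde{M}$. Now apply \eqref{eq:dev} again.
\end{proof}

We next remove the freedom of conjugating $\rho_s$. By Lemma~\ref{lem:group}~$i)$, we can fix $\gamma_0\in\pi$ and $\gamma_1\in[\pi,\pi]$ such that
\begin{equation}\label{eq:open}
\lambda_s(\gamma_0)\neq1,\qquad\tau_s(\gamma_1)>0
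\end{equation}
at $s=0$. On any interval where \eqref{eq:open} holds, $\rho_s(\gamma_0)$ has a unique fixed point $z_s$, which is smooth in $s$. Multiplying $D_s$ on the left by $z\mapsto(z-z_s)/\tau_s(\gamma_1)$ changes neither $\omega_s$ nor $\lambda_s$, and achieves
\begin{equation}\label{eq:normal}
\tau_s(\gamma_0)=0,\qquad\tau_s(\gamma_1)=1.
\end{equation}

\begin{prop}\label{prop:criterion}
There is an isotopy $(\phi_s)_{s\in I}$ with $\phi_s^*\omega_s=\omega$ if and only if the subgroup $\ker\rho_s\subset\pi$ is independent of $s$.
\end{prop}
\begin{proof}
Such an isotopy lifts to a $\pi$-equivariant one that matches the lifted leaves. Their stabilizers $\ker\rho_s$ then agree.

Conversely, assume that $\ker\rho_s=K$ for all $s$. Since $\gamma_1\notin K$, we have $\tau_s(\gamma_1)>0$ on $I$. For $\delta\in[\pi,\pi]$, the map $\rho_s(\delta)$ is a translation. So for every rational number $m/n$,
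\[
\frac{\tau_s(\delta)}{\tau_s(\gamma_1)}=\frac mn\quad\Longleftrightarrow\quad\delta^{n}\gamma_1^{-m}\in K.
\]
The right-hand side does not involve $s$. Thus the continuous function $s\mapsto\tau_s(\delta)/\tau_s(\gamma_1)$ takes each rational value everywhere or nowhere. By the intermediate value theorem, it is constant.

Let $\gamma\in\pi$. For $\delta=\gamma\gamma_1\gamma^{-1}$ this ratio is $\lambda_s(\gamma)$. So $\lambda_s$ is independent of $s$. In particular \eqref{eq:open} holds on $I$, and we may assume \eqref{eq:normal}. For $\delta=\gamma_0\gamma\gamma_0^{-1}\gamma^{-1}$ the ratio is then $(\lambda_0(\gamma_0)-1)\tau_s(\gamma)$. So $\tau_s$ is independent of $s$ as well, and Lemma~\ref{lem:moser} applies.
\end{proof}

\subsection{Rigidity in low dimension}

\begin{cor}\label{cor:main}
Let $M$ be a closed, connected manifold of dimension $3$ or $4$. Every path of Lie affine foliations on $M$ is induced by an isotopy, on its whole interval of definition. In particular, every Lie affine foliation on $M$ is rigid.
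\end{cor}
\begin{proof}
Let $\pi^+\subset\pi$ be the subgroup, of index at most $2$, that preserves the orientation of $\widetilde{M}$. Let $s,s'\in I$. By Prop.~\ref{prop:cyclic} applied to $\widetilde{M}/\pi^+$, the normal subgroup $\pi^+\cap\ker\rho_s$ of $\pi$ is cyclic. Its image under $\rho_{s'}$ is therefore trivial, by Lemma~\ref{lem:group}~$ii)$. So every $\gamma\in\ker\rho_s$ satisfies $\rho_{s'}(\gamma)^2=1$, and hence $\rho_{s'}(\gamma)=1$ because $G$ is torsion-free. By symmetry $\ker\rho_s=\ker\rho_{s'}$. We conclude by Prop.~\ref{prop:criterion} and the reduction in \S\ref{subsec:def}.
\end{proof}

\subsection{Higher dimensional manifolds}\label{subsec:higher}
The proof of Corollary~C is complete. We end by recovering the results of \cite{Geudens} that hold in all dimensions. For a closed one-form $\theta$, let $H^\bullet_\theta(M)$ be the Morse-Novikov cohomology, i.e. the cohomology of $d_\theta=d-\theta\wedge\cdot$. The first proof is Weil's local rigidity argument \cite{Weil}, written out for $G$.

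\begin{prop}[{\cite[Prop.~B]{Geudens}}]\label{prop:coho}
Suppose that $[\omega_1]$ spans $H^1_{\omega_2}(M)$ and that multiplication by $[\omega_1]$ embeds $H^1(M)$ in $H^2_{\omega_2}(M)$. Then $(\mathcal{F},\omega)$ is rigid.
\end{prop}
\begin{proof}
Take a path $\omega_s$, normalized by \eqref{eq:normal} for small $s$, and write $D_0=(a,b)$, $\rho_0=(\lambda,\tau)$. Let $\mathbb{R}_\lambda$ be the line on which $\pi$ acts through $\lambda$. Since $d(a\eta)=a\,d_{\omega_2}\eta$, multiplication by $a$ identifies $H^\bullet_{\omega_2}(M)$ with $H^\bullet(M;\mathbb{R}_\lambda)$. The natural map from the cohomology of $\pi$ to that of $M$ respects cup products and is bijective in degree one. Up to sign, it sends the cocycle $\tau$ to the class of $db=a\omega_1$. Hence $[\tau]$ spans $H^1(\pi;\mathbb{R}_\lambda)$, and $\ell\mapsto[\ell\cup\tau]$ is injective on $\mathrm{Hom}(\pi,\mathbb{R})$.

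By Lemma~\ref{lem:moser}, it suffices to exclude a sequence $s_n\to0$ with $\rho_{s_n}\neq\rho_0$. Given one, let $\varepsilon_n>0$ be the maximum of $|\lambda_{s_n}-\lambda|+|\tau_{s_n}-\tau|$ on a fixed finite symmetric generating set of $\pi$. Along a subsequence, the limits
\[
\ell:=\lim\frac{\lambda_{s_n}-\lambda}{\varepsilon_n\lambda},\qquad m:=\lim\frac{\tau_{s_n}-\tau}{\varepsilon_n}
\]
exist on the generators, and they are not both zero. The group law of $G$ shows that they exist on all of $\pi$, that $\ell$ is a homomorphism, and that
\[
m(\gamma\delta)-m(\gamma)-\lambda(\gamma)m(\delta)=\ell(\gamma)\lambda(\gamma)\tau(\delta).
\]
This says that $\ell\cup\tau$ is a coboundary, so $\ell=0$. Then $m$ is a cocycle, so it is a linear combination of $\tau$ and $\lambda-1$. But $m(\gamma_0)=m(\gamma_1)=0$ by \eqref{eq:normal}, which forces $m=0$. This is a contradiction.
\end{proof}

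Now let $\varphi$ be a diffeomorphism of a closed, connected manifold $L$. Let $\mathbb{T}_\varphi$ be the quotient of $\mathbb{R}\times L$ by $T(t,x)=(t+1,\varphi(x))$, and fix $c\neq0$. The next statement is a twisted Wang sequence, which we derive in the manner of Milnor \cite{Milnor}.

\begin{prop}[{\cite[Prop.~A]{Geudens}}]\label{prop:wang}
Let $K^k$ and $C^k$ be the kernel and cokernel of $\varphi^*-e^{-c}$ on $H^k(L)$. Then $H^0_{cdt}(\mathbb{T}_\varphi)=0$, and for $k\geq1$ restriction to $L$ fits in an exact sequence
\[
0\longrightarrow C^{k-1}\longrightarrow H^k_{cdt}(\mathbb{T}_\varphi)\longrightarrow K^k\longrightarrow0.
\]
\end{prop}
\begin{proof}
Put $U:=e^cT^*$. Multiplication by $e^{-ct}$ identifies $(\Omega^\bullet(\mathbb{T}_\varphi),d_{cdt})$ with the kernel of $U-1$ on $(\Omega^\bullet(\mathbb{R}\times L),d)$. Moreover $U-1$ is onto. Indeed, any form splits as $\xi_++\xi_-$, with $\xi_+$ supported in $t\geq0$ and $\xi_-$ in $t\leq1$, and the locally finite sum $\sum_{n\geq1}U^{-n}\xi_+-\sum_{n\geq0}U^n\xi_-$ is a preimage. Take the long exact sequence in cohomology, and note that $K^0=0$.
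\end{proof}

If $\alpha\in\Omega^1(L)$ is closed and nowhere zero with $\varphi^*\alpha=e^{-c}\alpha$, then $\omega=(e^{ct}\alpha,c\,dt)$ defines a Lie affine foliation on $\mathbb{T}_\varphi$. These are the \emph{model} foliations of \cite{Geudens}.

\begin{cor}[{\cite[Cor.~C]{Geudens}}]
Such a model is rigid provided that:
\begin{enumerate}
\item $e^{-c}$ is an algebraically simple eigenvalue of $\varphi^*$ on $H^1(L)$,
\item multiplication by $[\alpha]$ is injective on the $\varphi^*$-invariant classes in $H^1(L)$.
\end{enumerate}
\end{cor}
\begin{proof}
We check the hypotheses of Prop.~\ref{prop:coho}. We have $C^0=0$, and $K^1=\mathbb{R}[\alpha]\neq0$ by (1), since $\alpha$ is not exact. So $[\omega_1]$ spans $H^1_{cdt}(\mathbb{T}_\varphi)$ by Prop.~\ref{prop:wang}. Next, let $[\beta]\in H^1(\mathbb{T}_\varphi)$ satisfy $[\beta\wedge\omega_1]=0$. Then $[\beta|_L]=0$ by (2), so $[\beta]=k[dt]$ with $k\in\mathbb{R}$. Hence $k\,dt\wedge\alpha=d\xi$ on $\mathbb{R}\times L$, where $U\xi=\xi$. The closed form $\zeta:=kt\alpha-\xi$ satisfies $(U-1)\zeta=k\alpha$. Condition (1) now forces $k=0$.
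\end{proof}

\begin{ex}
On $\mathbb{T}^2$, put $\varphi(\theta_1,\theta_2)=(\theta_1+\theta_2,\theta_1)$ and $\alpha=e^{-c}d\theta_1+d\theta_2$, where $e^{-c}=(1+\sqrt5)/2$. Then $\varphi^*\alpha=e^{-c}\alpha$ and $\varphi$ reverses orientation. So the non-orientable case of Cor.~\ref{cor:main} does occur.

In dimension $5$, Geudens \cite{Geudens} obtains a non-trivial deformation from the diffeomorphism $\varphi^2\times\varphi^2$ of $\mathbb{T}^2\times\mathbb{T}^2$ and the forms $\alpha_s=\mathrm{pr}_1^*\alpha+s\,\mathrm{pr}_2^*\alpha$. Here $\ker\rho_s$ is the kernel of the period map $\mathbb{Z}^4\rightarrow\mathbb{R}$ of $\alpha_s$. It has rank $2$ when $s\in\mathbb{Q}(\sqrt5)$ and is trivial otherwise, in agreement with Prop.~\ref{prop:criterion}.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Ahlfors} L.V. Ahlfors, \textit{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43}(3), p. 359-364, 1938.
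\bibitem{Candel} A. Candel, \textit{Uniformization of surface laminations}, Ann. Scient. \'Ec. Norm. Sup. (4) \textbf{26}(4), p. 489-516, 1993.
\bibitem{Caron} P. Caron, \textit{Flots transversalement de Lie}, Th\`ese de 3\`eme cycle, Universit\'e de Lille I, 1980.
\bibitem{EGN} A. El Kacimi Alaoui, G. Guasp and M. Nicolau, \textit{On deformations of transversely homogeneous foliations}, Topology \textbf{40}(6), p. 1363-1393, 2001.
\bibitem{Fedida} E. Fedida, \textit{Sur les feuilletages de Lie}, C. R. Acad. Sci. Paris S\'er. A \textbf{272}, p. 999-1001, 1971.
\bibitem{Geudens} S. Geudens, \textit{Morse-Novikov cohomology and rigidity of Lie affine foliations}, arXiv:2402.04633, 2024.
\bibitem{MT} S. Matsumoto and N. Tsuchiya, \textit{The Lie affine foliations on $4$-manifolds}, Invent. Math. \textbf{109}, p. 1-16, 1992.
\bibitem{MN} G. Meigniez and H. Nozawa, \textit{Rigidity of Lie foliations with locally symmetric leaves}, arXiv:2505.17633, 2025.
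\bibitem{Milnor} J. Milnor, \textit{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, p. 115-133, 1968.
\bibitem{Moser} J. Moser, \textit{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120}(2), p. 286-294, 1965.
\bibitem{Verjovsky} A. Verjovsky, \textit{A uniformization theorem for holomorphic foliations}, The Lefschetz Centennial Conference, Part III, Contemp. Math. \textbf{58}, p. 233-253, 1987.
\bibitem{Weil} A. Weil, \textit{Remarks on the cohomology of groups}, Ann. of Math. \textbf{80}(1), p. 149-157, 1964.
\end{thebibliography}

\end{document}
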